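\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}

\title[Tetrahedral blow-up solutions]{A short construction of tetrahedral blow-up solutions of a mean field equation on $\mathbb{S}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract}: We give a short, self-contained proof of a theorem of Gui and Hu: for every $\rho$ slightly larger than $32\pi$, the mean field equation on the sphere has a tetrahedrally symmetric solution, and these solutions blow up at the four vertices at an explicit rate. We prescribe the height of the peaks instead of $\rho$. The rescaled density then solves an integral equation whose linearization at the limiting bubble is invertible, so no finite dimensional reduction is needed. The same proof covers the other Platonic solids and the regular polygons on a great circle.
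\end{quote}

\section{Introduction}

\noindent This paper concerns the mean field equation
\begin{equation}\label{eq:mfe}
\Delta_g u+\rho\left(\frac{e^u}{\int_{\Sp}e^u}-\frac1{4\pi}\right)=0
\end{equation}
on the unit sphere $\Sp\subset\R^3$ with its round metric $g$, where $\rho>0$ is a parameter.

Li \cite{Li} showed that solutions of such equations on closed surfaces can blow up only as $\rho$ approaches a multiple $8\pi m$ of $8\pi$. Chen and Lin found the sharp asymptotics of $\rho-8\pi m$ along blow-up sequences \cite{CL1}, and constructed solutions that concentrate at non-degenerate critical points of an interaction energy \cite{CL2}. For \eqref{eq:mfe} this energy is rotation invariant, so all its critical points are degenerate. Lin \cite{Lin} obtained axially symmetric solutions of \eqref{eq:mfe} that blow up as $\rho\downarrow16\pi$. Esposito and Figueroa \cite{EF} allowed stable critical sets. For each $m\ge2$ they obtained solutions that concentrate, along subsequences, at a minimizing configuration of $m$ points, with no assertion about symmetry.

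Gui and Hu \cite{GH} constructed solutions of \eqref{eq:mfe} that have the full symmetry of a regular tetrahedron and blow up at its vertices as $\rho\downarrow32\pi$. Their proof is a Lyapunov--Schmidt reduction modeled on the work of del Pino, Kowalczyk and Musso \cite{DKM}. It requires a refined approximate solution, a uniform linear theory based on barriers, an estimate for the derivative of the correction with respect to the scale, and an expansion of the energy. The construction in \cite{EF} and the later one on flat tori in \cite{BGHJY} are also reductions. Other non-axially symmetric solutions of \eqref{eq:mfe} were found by Du, Gui, Jin and Li \cite{DGJL} through bifurcation from the constants. Recently Wu and Zou \cite{WZ} simplified the proof of uniqueness of blow-up solutions in the non-degenerate case.

Our purpose is to prove the theorem of Gui and Hu without any reduction. A reduction is normally forced by the translations and dilations of the limiting bubble. As in \cite{GH}, symmetry excludes the translations. We exclude the dilations by prescribing the value of $u$ at a vertex and letting $\rho=\int_{\Sp}e^u$ be an output. The rescaled density around one vertex then solves a regular perturbation problem in a fixed $L^2$ space. A single operator, independent of the scale, has to be inverted, and for this it is enough to know the first spherical harmonics. A Pohozaev identity then gives $\rho$.

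The ingredients have precedents. Prescribing the central value is the shooting method for radial solutions; see for instance \cite{DET}. Hmidi and Mateu \cite{HM} desingularized point vortices into patches by rescaling one member of a symmetric configuration and applying the implicit function theorem. Chae and Imanuvilov \cite{CI} used that theorem to perturb entire solutions of the Liouville equation. The normalized logarithmic kernel and the integral form of the Pohozaev identity are standard in the study of normal conformal metrics; see \cite{HyM} and the references there. We do not know of an earlier construction for \eqref{eq:mfe} that combines them in this way. No result of the papers cited above is used in the proof.

Section \ref{sec:main} contains the notation and the theorem. In Section \ref{sec:int} we derive the integral equation. In Section \ref{sec:lin} we invert its linearization and obtain a curve of solutions. In Section \ref{sec:scale} we compute $\rho$ along this curve and finish the proof.

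\section{Main Result and Preliminaries}\label{sec:main}

\noindent Let $\xi_1,\dots,\xi_4\in\Sp$ be the vertices of a regular tetrahedron and let $T_d\subset O(3)$ be its symmetry group. We use the Green's function
\[
G(y,y')=-\frac1{2\pi}\ln|y-y'|,\qquad -\Delta_gG(\cdot,y')=\delta_{y'}-\frac1{4\pi},
\]
and its normalized version $G_0(y,y')=G(y,y')-G(\xi_1,y')$.

Identify $\R^2$ with the plane $\xi_1^\perp$ and write $\jb{x}=(1+|x|^2)^{1/2}$. The inverse stereographic projection $P(x)=\jb{x}^{-2}\big(2x+(1-|x|^2)\xi_1\big)$ sends $0$ to $\xi_1$ and satisfies
\[
P^*g=\frac{4|dx|^2}{\jb{x}^4},\qquad
|P(x)-P(x')|=\frac{2|x-x'|}{\jb{x}\jb{x'}},\qquad
|P(x)+\xi_1|=\frac2{\jb{x}}.
\]
Consequently
\begin{equation}\label{eq:k}
k(x,x'):=-\frac1{2\pi}\ln\frac{|x-x'|}{|x'|}=G_0(P(x),P(x'))-\frac1{2\pi}\ln\jb{x}.
\end{equation}
Note that $k(\lambda z,\lambda z')=k(z,z')$ for $\lambda>0$. The standard bubble of scale $\lambda$ is
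\[
e^{V_\lambda(x)}=\frac{8\lambda^2}{(\lambda^2+|x|^2)^2}.
\]
In the variable $z=x/\lambda$, the measure $e^{V_\lambda}dx$ becomes $d\sigma=8\jb{z}^{-4}dz$. This is twice the spherical area element, so its mass is $8\pi$. We write $\norm{\cdot}$ for the norm of $L^2(\sigma)$, and put $\ell(z)=1+\ln\jb{z}$. The integrals of $G(y,\cdot)$ and $G(y,\cdot)^2$ over $\Sp$ are finite and independent of $y$, so \eqref{eq:k} gives
\begin{equation}\label{eq:kint}
\int_{\R^2}k(z,z')\,d\sigma(z')=-4\ln\jb{z},\qquad \norm{k(z,\cdot)}\le C\ell(z).
\end{equation}
Here and below, $C$ and the constants in $O(\cdot)$ do not depend on $\lambda$ or on the points involved.

\begin{theorem}[Gui and Hu \cite{GH}]\label{th:main}
There is $\epsilon_0>0$ with the following property. For every $\epsilon\in(0,\epsilon_0)$ there are $\lambda>0$ and a smooth $T_d$-invariant solution $u_\lambda$ of \eqref{eq:mfe} with $\rho=32\pi+\epsilon$ and $\int_{\Sp}e^{u_\lambda}=\rho$, such that, as $\epsilon\to0$,
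\begin{gather*}
\epsilon=(384\pi+o(1))\,\lambda^2\ln\frac1\lambda,\\
u_\lambda(\xi_j)=\ln\frac2{\lambda^2}\to+\infty\quad\text{for }j=1,2,3,4,\\
u_\lambda\to-\infty\quad\text{locally uniformly in }\Sp\setminus\{\xi_1,\dots,\xi_4\},\\
\frac{\rho\,e^{u_\lambda}}{\int_{\Sp}e^{u_\lambda}}\rightharpoonup8\pi\sum_{j=1}^4\delta_{\xi_j}\quad\text{as measures.}
\end{gather*}
These solutions are not axially symmetric.
\end{theorem}

In the proof we write $\Gamma=T_d$ and $m=4$, and we let $\Gamma_1$ be the stabilizer of $\xi_1$. It acts orthogonally on $\R^2=\xi_1^\perp$ and commutes with $P$. Since it contains a nontrivial rotation about $\xi_1$,
\begin{equation}\label{eq:sym}
\Gamma_1\text{ fixes no nonzero vector of }\xi_1^\perp.
\end{equation}

\begin{remark}
We use only that $\Gamma\subset O(3)$ is finite, that $\{\xi_1,\dots,\xi_m\}$ is an orbit with $m\ge3$, and that \eqref{eq:sym} holds. The text below therefore proves the theorem for every such configuration, with $8\pi m$ and $32\pi m(m-1)$ in place of $32\pi$ and $384\pi$. This includes all Platonic solids and all regular polygons on a great circle, hence every case listed in \cite[Remark 1]{GH}.
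\end{remark}

\begin{remark}
The statement in the arXiv version of \cite{GH} has $384\pi^2$ in place of $384\pi$. This appears to be a misprint: Lemma 6.2 there gives $384\pi$ for the bubble scale, as we do. The statement as printed follows from ours by taking $\lambda/\sqrt\pi$ as the label of the solution.
\end{remark}

\section{Integral Equation and Approximate Solution}\label{sec:int}

\noindent In this section we rewrite \eqref{eq:mfe} as a fixed point problem for the density around $\xi_1$. Given $\lambda>0$, we look for a bounded $\Gamma$-invariant function $f$ on $\Sp$ such that
\begin{equation}\label{eq:sphere}
f=e^u\ \text{ a.e.},\quad\text{where}\quad
u(y):=\ln\frac2{\lambda^2}+\int_{\Sp}G_0(y,y')f(y')\,dy'.
\end{equation}
Such a $u$ differs from $\int_{\Sp}G(\cdot,y')f(y')\,dy'$ by a constant. Hence it is bounded and $\Gamma$-invariant, and $-\Delta_gu=e^u-\frac1{4\pi}\int_{\Sp}e^u$. By elliptic regularity it is a smooth solution of \eqref{eq:mfe} with $\rho=\int_{\Sp}e^u$. Moreover $u(\xi_j)=u(\xi_1)=\ln(2/\lambda^2)$.

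Consider the cell
\[
\Omega=\{y\in\Sp:\ |y-\xi_1|<|y-\xi_j|\text{ for all }j\ne1\},\qquad D=P^{-1}(\Omega).
\]
The set $D$ is open and $\Gamma_1$-invariant, its boundary has measure zero, and it is bounded because $-\xi_1\notin\overline\Omega$. Let $\chi$ be its indicator function, and fix a closed disc $B=\{|x|\le r\}\subset D$. The sets $T\Omega$, $T\in\Gamma$, cover almost every point of $\Sp$ exactly $|\Gamma_1|$ times. A $\Gamma$-invariant function $f$ thus corresponds to a $\Gamma_1$-invariant function $F=4\jb{x}^{-4}f\circ P$ on $D$. Splitting the integral over the cells and using \eqref{eq:k}, we see that \eqref{eq:sphere} is equivalent to
\begin{equation}\label{eq:cell}
F(x)=\frac8{\lambda^2\jb{x}^4}\exp\int_D\big[k(x,x')+R(x,x')\big]F(x')\,dx'\quad\text{for a.e. }x\in D,
\end{equation}
where
\[
R(x,x')=\frac1{2\pi}\ln\jb{x}+\frac1{|\Gamma_1|}\sum_{T\in\Gamma\setminus\Gamma_1}G_0\big(P(x),TP(x')\big).
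\]

For $T\notin\Gamma_1$ the open sets $\Omega$ and $T\Omega$ are disjoint. Therefore $R$ is smooth near $(D\times\overline D)\cup(\overline D\times D)$. For $x'\in\overline D$ we have
\begin{equation}\label{eq:R}
R(0,x')=0,\qquad\nabla_xR(0,x')=0,\qquad\Delta_xR(0,x')=\frac m\pi.
\end{equation}
The first identity is clear. The second follows from \eqref{eq:sym}, since replacing $x$ by $Sx$ with $S\in\Gamma_1$ only permutes the terms of the sum. For the third, $\frac1{2\pi}\ln\jb{x}$ and each of the $(m-1)|\Gamma_1|$ terms of the sum have Laplacian $1/\pi$ at $x=0$.

We now put
\begin{equation}\label{eq:F}
F(x)=e^{V_\lambda(x)}h(x/\lambda),
\end{equation}
and seek $h$ in the Hilbert space $X$ of $\Gamma_1$-invariant functions in $L^2(\sigma)$. For $0\le\lambda\le1$ define
\begin{gather*}
k_\lambda(z,z')=k(z,z')+\chi(\lambda z)\chi(\lambda z')R(\lambda z,\lambda z'),\\
K_\lambda h(z)=\int_{\R^2}k_\lambda(z,z')h(z')\,d\sigma(z'),\qquad
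\Phi(\lambda,h)(z)=\chi(\lambda z)\frac{\jb{z}^4}{\jb{\lambda z}^4}\,e^{K_\lambda h(z)},
\end{gather*}
where the term containing $R$ is read as zero unless $\lambda z,\lambda z'\in D$. Both $K_\lambda$ and $\Phi(\lambda,\cdot)$ preserve $\Gamma_1$-invariance. If $\lambda>0$ and $h\in X$ is a bounded solution of
\begin{equation}\label{eq:fix}
h=\Phi(\lambda,h),
\end{equation}
then $h$ vanishes outside $D/\lambda$ and \eqref{eq:F} solves \eqref{eq:cell}. We thus obtain a solution of \eqref{eq:mfe} with
\begin{equation}\label{eq:rho}
\rho=m\int_DF\,dx=m\int_{\R^2}h\,d\sigma.
\end{equation}

Equation \eqref{eq:fix} also makes sense at $\lambda=0$. There $k_0=k$, and $\Phi(0,1)=1$ by \eqref{eq:kint}. Our approximate solution is simply $h=1$.

\begin{lemma}\label{lm:est}
For $0\le\lambda\le1$ and $z\in\R^2$,
\begin{equation}\label{eq:est}
\norm{k_\lambda(z,\cdot)}\le C\ell(z),\qquad|\Phi(\lambda,1)(z)-1|\le C\min\{1,\lambda|z|\}.
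\end{equation}
For fixed $z$, the map $\lambda\mapsto k_\lambda(z,\cdot)\in L^2(\sigma)$ is continuous at every $\lambda_*$ with $\lambda_*z\notin\partial D$.
\end{lemma}

\begin{proof}
In \eqref{eq:est} we may assume $\lambda>0$. We have
\begin{equation}\label{eq:R2}
\int_DR(x,x')^2e^{V_\lambda(x')}\,dx'\le C\qquad\text{for }x\in D.
\end{equation}
Indeed, $R$ is bounded on $\overline D\times B$, while outside $B$ we have $e^{V_\lambda}\le8r^{-4}$ and can use the uniform $L^2$ bound on $G(y,\cdot)$. Together with \eqref{eq:kint}, this gives the first estimate. Next, by \eqref{eq:kint},
\[
\Phi(\lambda,1)(z)=\jb{x}^{-4}\exp\int_DR(x,x')e^{V_\lambda(x')}\,dx'\qquad\text{if }x=\lambda z\in D,
\]
and $\Phi(\lambda,1)(z)=0$ otherwise. This is bounded by \eqref{eq:R2}. For $x\in B$ it equals $1+O(|x|)$, because $|R(x,x')|\le C|x|$ on $B\times\overline D$. The second estimate follows.

If $\lambda_*z\notin\overline D$, then $k_\lambda(z,\cdot)=k(z,\cdot)$ for $\lambda$ near $\lambda_*$. If $\lambda_*z\in D$, then $k_\lambda(z,z')-k(z,z')$ is bounded, uniformly in $z'$ and in $\lambda$ near $\lambda_*$. It is continuous at $\lambda_*$ whenever $\lambda_*z'\notin\partial D$, hence for a.e.\ $z'$. Dominated convergence completes the proof.
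\end{proof}

\section{The Linearized Operator}\label{sec:lin}

\noindent The linearization of \eqref{eq:fix} at $(\lambda,h)=(0,1)$ is $L=I-K_0$. The next lemma replaces the usual non-degeneracy statement for the bubble \cite{BP}. We prove it by the familiar device of lifting to the sphere.

\begin{lemma}\label{lm:inv}
The operator $L:X\to X$ has a bounded inverse.
\end{lemma}

\begin{proof}
By \eqref{eq:kint}, $K_0$ is a Hilbert--Schmidt operator, so it suffices to show that $L$ is injective. Let $\phi=K_0\phi$ with $\phi\in X$, and set $\psi=\phi\circ P^{-1}$ and $M=\int\phi\,d\sigma=2\int_{\Sp}\psi$. For $y=P(z)$ we have $\frac1{2\pi}\ln\jb{z}=G(y,-\xi_1)+\frac{\ln2}{2\pi}$. Thus \eqref{eq:k} gives
\begin{equation}\label{eq:psi}
\psi(y)=2\int_{\Sp}G_0(y,y')\psi(y')\,dy'-M\Big(G(y,-\xi_1)+\frac{\ln2}{2\pi}\Big),
\end{equation}
and so $\Delta_g\psi+2\psi=M\delta_{-\xi_1}$ in the sense of distributions. Testing against $y\cdot\xi_1$, which is annihilated by $\Delta_g+2$, we get $M=0$. Hence $\psi$ is a first spherical harmonic: $\psi(y)=a\cdot y$ for some $a\in\R^3$. Both sides of \eqref{eq:psi} are now continuous, and evaluating at $y=\xi_1$ gives $a\cdot\xi_1=0$. Since $a$ is fixed by $\Gamma_1$, \eqref{eq:sym} forces $a=0$.
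\end{proof}

\begin{proposition}\label{prop:curve}
There are $\lambda_0\in(0,1)$ and a continuous curve $[0,\lambda_0]\ni\lambda\mapsto h_\lambda\in X$ of bounded solutions of \eqref{eq:fix} with $h_0=1$. As $\lambda\to0$, the corresponding functions \eqref{eq:F} satisfy
\begin{equation}\label{eq:profile}
F_\lambda(x)=e^{V_\lambda(x)}\big(1+O(|x|)+o(1)\big)\qquad\text{uniformly in }x\in D.
\end{equation}
\end{proposition}

\begin{proof}
We check the hypotheses of the implicit function theorem. Let $\mathcal U\subset X$ be a sufficiently small open ball centered at $1$. By \eqref{eq:est},
\begin{equation}\label{eq:dom}
0\le\Phi(\lambda,h)=\Phi(\lambda,1)\,e^{K_\lambda(h-1)}\le Ce^{C\ell(z)\norm{h-1}}\le C\jb{z}^{1/2}
\end{equation}
for $(\lambda,h)\in[0,1]\times\mathcal U$. For $h,h+\phi\in\mathcal U$, Taylor's formula gives
\[
\big|\Phi(\lambda,h+\phi)-\Phi(\lambda,h)-\Phi(\lambda,h)K_\lambda\phi\big|\le C\jb{z}^{1/2}\ell(z)^2\norm{\phi}^2.
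\]
Since $\jb{z}^{1/2}\ell^2\in L^2(\sigma)$, the map $\Phi(\lambda,\cdot):\mathcal U\to X$ is differentiable, and $D_h\Phi$ is the integral operator with kernel $\Phi(\lambda,h)(z)k_\lambda(z,z')$.

Suppose that $(\lambda_n,h_n)\to(\lambda,h)$ in $[0,1]\times\mathcal U$. For a.e.\ $z$ we have $\lambda z\notin\partial D$. For such $z$, Lemma \ref{lm:est} gives $k_{\lambda_n}(z,\cdot)\to k_\lambda(z,\cdot)$ in $L^2(\sigma)$, and hence $\Phi(\lambda_n,h_n)(z)\to\Phi(\lambda,h)(z)$. By \eqref{eq:est}, \eqref{eq:dom} and dominated convergence in $z$, the map $\Phi$ is continuous and $D_h\Phi$ is continuous in the Hilbert--Schmidt norm.

As $D_h\Phi(0,1)=K_0$, it follows that for all small $\lambda$ the map
\[
h\mapsto h-L^{-1}\big(h-\Phi(\lambda,h)\big)
\]
is $\frac12$-Lipschitz on a fixed closed ball about $1$. It moves the center by at most $C\lambda^{1/2}$, because $|\Phi(\lambda,1)-1|\le C(\lambda|z|)^{1/2}$ by \eqref{eq:est}. For small $\lambda$ the contraction principle therefore yields a fixed point $h_\lambda$, continuous in $\lambda$, with $\norm{h_\lambda-1}\le C\lambda^{1/2}$.

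Finally, $h_\lambda=\Phi(\lambda,1)e^{K_\lambda(h_\lambda-1)}$, and on $D/\lambda$ the exponent is $O(\lambda^{1/2}\ln\frac1\lambda)$. Thus $h_\lambda$ is bounded, and \eqref{eq:profile} follows from \eqref{eq:est}.
\end{proof}

\section{Solving for the Scale}\label{sec:scale}

\noindent For $0<\lambda\le\lambda_0$ let $u_\lambda$ be the solution of \eqref{eq:mfe} given by $h_\lambda$. By \eqref{eq:rho} its parameter is $\rho(\lambda)=m\int h_\lambda\,d\sigma$. This function is continuous on $[0,\lambda_0]$, and $\rho(0)=8\pi m$. The following expansion is an instance of the formula of Chen and Lin \cite{CL1}. With \eqref{eq:profile} at hand it has a short direct proof.

\begin{lemma}\label{lm:rho}
As $\lambda\to0$,
\[
\rho(\lambda)-8\pi m=\big(32\pi m(m-1)+o(1)\big)\lambda^2\ln\frac1\lambda.
\]
\end{lemma}

\begin{proof}
Write $F=F_\lambda=4\jb{x}^{-4}e^{u_\lambda\circ P}$ and $\mu=\int_DF=\rho(\lambda)/m$, so that $\mu\to8\pi$. By \eqref{eq:cell},
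\[
\nabla\ln F(x)=-\frac1{2\pi}\int_D\frac{x-x'}{|x-x'|^2}F(x')\,dx'+\nabla H(x),
\]
where $H(x)=-4\ln\jb{x}+\int_DR(x,x')F(x')\,dx'$. The divergence theorem for the field $xF$ on $B$ gives
\begin{align*}
r\int_{\partial B}F=2\int_BF&-\frac1{2\pi}\int_B\int_D\frac{x\cdot(x-x')}{|x-x'|^2}F(x)F(x')\,dx'dx\\
&+\int_B(x\cdot\nabla H)F.
\end{align*}
By \eqref{eq:profile}, $F=O(\lambda^2)$ where $|x|\ge r$. Hence the left side is $O(\lambda^2)$, and $\int_BF=\mu+O(\lambda^2)$. Since $\int_D|x-x'|^{-1}dx'\le C$, the part of the double integral with $x'\notin B$ is $O(\lambda^2)$ as well. The part over $B\times B$ equals $\frac12(\int_BF)^2$, as one sees by exchanging $x$ and $x'$. Therefore
\begin{equation}\label{eq:poh}
\frac{\mu}{4\pi}(\mu-8\pi)=\int_B(x\cdot\nabla H)F+O(\lambda^2).
\end{equation}

Since $R$ is smooth near $B\times\overline D$, the function $H$ is bounded in $C^3(B)$ uniformly in $\lambda$. By \eqref{eq:R},
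\[
x\cdot\nabla H(x)=x\cdot\nabla^2H(0)x+O(|x|^3),\qquad
\Delta H(0)=\frac{m\mu}\pi-8\to8(m-1).
\]
The bubble is radial, and
\[
\int_B|x|^2e^{V_\lambda}=16\pi\lambda^2\ln\frac1\lambda+O(\lambda^2),\qquad
\int_B|x|^3e^{V_\lambda}=O(\lambda^2).
\]
Using \eqref{eq:profile} again, we find
\begin{align*}
\int_B(x\cdot\nabla H)F&=\Big(\frac12\Delta H(0)+o(1)\Big)\int_B|x|^2e^{V_\lambda}+O(\lambda^2)\\
&=\big(64\pi(m-1)+o(1)\big)\lambda^2\ln\frac1\lambda.
\end{align*}
The lemma follows from \eqref{eq:poh}, since $\mu/4\pi\to2$ and $\rho(\lambda)=m\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lm:rho} we may decrease $\lambda_0$ so that $\rho(\lambda)>8\pi m$ on $(0,\lambda_0]$. Set $\epsilon_0=\rho(\lambda_0)-8\pi m$. For each $\epsilon\in(0,\epsilon_0)$, the intermediate value theorem gives $\lambda\in(0,\lambda_0)$ with $\rho(\lambda)=8\pi m+\epsilon$. The continuous function $\rho(\cdot)-8\pi m$ vanishes only at $0$, so $\lambda\to0$ as $\epsilon\to0$. For $m=4$, Lemma \ref{lm:rho} reads $\epsilon=(384\pi+o(1))\lambda^2\ln\frac1\lambda$.

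By construction $u_\lambda$ is $\Gamma$-invariant, $\int_{\Sp}e^{u_\lambda}=\rho$, and $u_\lambda(\xi_j)=\ln(2/\lambda^2)$. By \eqref{eq:profile} and continuity, $e^{u_\lambda(P(x))}\le C\lambda^2|x|^{-4}$ on $\overline D\setminus\{0\}$. By symmetry, $u_\lambda\to-\infty$ locally uniformly away from the vertices. Each cell carries the mass $\rho/m\to8\pi$, so $e^{u_\lambda}\rightharpoonup8\pi\sum_j\delta_{\xi_j}$.

Finally, the set $\{u_\lambda\ge0\}$ contains the vertices and lies within distance $o(1)$ of them. If $u_\lambda$ were symmetric about an axis, this set would contain the circle about that axis through each $\xi_j$. Every vertex would then lie within $o(1)$ of one of the two poles. As $m\ge3$, this is impossible once $\epsilon_0$ is small enough.
\end{proof}

\end{document}
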